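\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[Mean curvature flow of pinched submanifolds]
{Mean curvature flow of pinched submanifolds under a sectional curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed $n$-dimensional submanifold of a complete Riemannian
manifold with $|K_N|\leq K$ contracts to a round point under the mean curvature
flow if $|A|^2<c|H|^2-C_0K$. Here $c=\frac1{n-1}$ for $n\geq4$, which is optimal,
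$c=\frac{10}{21}$ for $n=3$, and $c$ is any number below $\frac7{10}$ for $n=2$.
The constant $C_0$ does not depend on the codimension, the injectivity radius or
the derivatives of the ambient curvature. In dimensions two and three the
coefficients improve those of Andrews and Baker, already in Euclidean space. We
also show that for surfaces the coefficient cannot exceed $\frac34$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq2$, be a closed connected manifold and let
$F_0:M^n\to N^{n+d}$ be a smooth immersion into a Riemannian manifold. The mean
curvature flow starting from $F_0$ is the maximal smooth family of immersions
$F:M\times[0,T)\to N$ with
\begin{equation}\label{MCF}
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\end{equation}
where $H$ is the trace of the second fundamental form $A$. The flow
\emph{contracts to a round point} if $T<\infty$, the immersions converge to a
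point as $t\to T$, and they converge smoothly to a round sphere in Euclidean
space when the ambient metric is dilated so as to keep the volume fixed.

Huisken proved this behavior for convex hypersurfaces of Euclidean space
\cite{H1} and for sufficiently convex hypersurfaces of Riemannian manifolds with
bounded geometry \cite{H2}. In Euclidean space of arbitrary codimension, Andrews
and Baker \cite{AB} obtained it under the conditions $H\neq0$ and
$|A|^2\leq\min\{\frac4{3n},\frac1{n-1}\}|H|^2$. Liu, Xu and Zhao carried their
theorem over to general ambient spaces. We write $K_N$ and $\bar R$ for the
sectional curvature and the curvature tensor of $N$.

\begin{theoremA}[\cite{LXZ}]
Let $N^{n+d}$ be complete, with $-K_1\leq K_N\leq K_2$,
$|\bar\nabla\bar R|\leq L$ and positive injectivity radius. There is
$b_0=b_0(n,d,K_1,K_2,L)\geq0$ such that the flow \eqref{MCF} contracts to a round
point whenever $F_0$ satisfies
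$|A|^2<\min\{\frac4{3n},\frac1{n-1}\}|H|^2-b_0$.
\end{theoremA}

Later work has refined the lower order term in space forms (see the survey
\cite{LX}) and has described the singularities of pinched flows in manifolds of
bounded geometry \cite{NV1}. In Euclidean space, Chow \cite{Chow} for $n\geq10$
and Nguyen and Vogiatzi \cite{NV2} for $n\geq5$ have recently found larger,
tensorial conditions that lead to a round point. For surfaces in $\mathbb R^4$,
Baker and Nguyen \cite{BN} introduced a pinching condition involving the normal
curvature; see Remark \ref{rem-BN}. To our knowledge, $\frac23$ and $\frac49$ have
remained the best coefficients in arbitrary codimension for $n=2$ and $n=3$, and
the dependence on $L$ has not been removed. Andrews \cite{An} avoided that
dependence for convex hypersurfaces by using a different, fully nonlinear flow.

We improve both the coefficient and the assumptions on $N$. Put
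\[
c_2=\frac7{10},\qquad c_3=\frac{10}{21},\qquad c_n=\frac1{n-1}\quad(n\geq4).
\]

\begin{theorem}\label{main}
Let $c=c_n$ if $n\geq3$, and let $c<c_2$ if $n=2$. There is a constant $C_0$,
depending only on $n$ and $c$, with the following property. If $N^{n+d}$ is a
complete Riemannian manifold with $|K_N|\leq K$ and $F_0:M^n\to N$ satisfies
\begin{equation}\label{pinch}
|A|^2<c|H|^2-C_0K,
\end{equation}
then the mean curvature flow starting from $F_0$ contracts to a round point in
finite time.
\end{theorem}

For $n\geq4$ the form of \eqref{pinch} cannot be improved. The products
$\mathbb S^{n-1}(r)\times\mathbb S^1(1)\subset\mathbb R^{n+2}$ have
$|A|^2/|H|^2\to\frac1{n-1}$ as $r\to0$, so the coefficient is optimal. The tube of
radius $r$ about a closed geodesic in a hyperbolic $(n+1)$-manifold has
$\frac{|H|^2}{n-1}-|A|^2=2-\frac{n-2}{n-1}\tanh^2r$, so $C_0\geq2$ is necessary.
Our $C_0$ is computable, but we have not optimized it.

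Taking $K=0$ and using the compactness of $M$, we obtain a statement which is new
for $n=2,3$.

\begin{coro}\label{euclid}
A closed connected submanifold $M^n$ of $\mathbb R^{n+d}$ with $|A|^2<c_n|H|^2$
contracts to a round point under the mean curvature flow.
\end{coro}

The Veronese surface, on which $|A|^2=\frac56|H|^2$, bounds the possible
coefficients for $n=2$. There is a stronger obstruction, coming from the Whitney
sphere.

\begin{theorem}\label{example}
For every $c>\frac34$ there is an immersion $\mathbb S^2\to\mathbb R^5$ with
$|A|^2<c|H|^2$ whose mean curvature flow does not contract to a round point.
\end{theorem}

\begin{remark}
We do not determine the optimal coefficient in dimensions two and three. In
arbitrary codimension it lies in $[\frac7{10},\frac34]$ for $n=2$ and in
$[\frac{10}{21},\frac12]$ for $n=3$. Remark \ref{rem-ode} explains why our method
cannot reach $\frac12$.
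\end{remark}

The proof has two ingredients. The first is a convex function of the singular
values of the tracefree second fundamental form, which replaces its squared norm.
The idea of giving up part of the good gradient term to improve the reaction term
is due to Baker and Nguyen \cite{BN}. The second is a substitute for the maximum
principle. The derivatives of $\bar R$ enter the evolution of $A$ only as a
divergence. We integrate against a solution of the conjugate heat equation over a
time of order $|H|^{-2}$ and move the derivative onto that solution. This requires
a bound for its Fisher information, in the spirit of the Ricci flow estimates in
\cite{P,HN,Bam}. The same bound replaces the Stampacchia iteration. Theorem A is
used only at the end, when the submanifold is already small and almost round.

Section 2 collects the equations and the quoted results. Section 3 constructs the
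pinching function, and Section 4 treats the conjugate heat equation. We show in
Section 5 that the pinching persists and in Section 6 that it improves. Theorems
\ref{main} and \ref{example} are proved in Sections 7 and 8.

\section{Preliminaries}

Let $\{e_i\}$ and $\{\nu_\alpha\}$ be orthonormal tangent and normal frames. Write
$A_{ij}=A(e_i,e_j)$, $A^\alpha=\langle A,\nu_\alpha\rangle$ and
$\Ao=A-\frac1ng\otimes H$, and set
\[
\Lambda=\frac{|H|^2}n,\qquad S=|\Ao|^2,\qquad
|A|_H^2=\frac1{|H|^2}\sum_{i,j}\langle A_{ij},H\rangle^2\quad(H\neq0).
\]
Then $|A|^2=\Lambda+S$ and $\Lambda\leq|A|_H^2\leq|A|^2$.

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $n$
and $c$. Polarization gives $|\bar R(X,Y)Z|\leq CK|X||Y||Z|$ with an absolute
constant. Each ambient curvature term below is a sum of projections of such
vectors, and the number of summands depends only on $n$. For this reason $d$ does
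not enter the constants.

The Codazzi equation and the Ricci identity read
\begin{gather}
\nabla_kA_{ij}-\nabla_iA_{kj}=B_{kij},\qquad |B|\leq CK,\label{codazzi}\\
\nabla_k\nabla_lA-\nabla_l\nabla_kA=\Cc_{kl}+O(K|A|).\label{ricci}
\end{gather}
Here $\Cc$ is the cubic expression
\[
\Cc_{kl}(X,Y)=R_0^\perp(e_k,e_l)A(X,Y)-A(R_0(e_k,e_l)X,Y)-A(X,R_0(e_k,e_l)Y),
\]
where $R_0$ and $R_0^\perp$ are the parts of the tangent and normal curvature
tensors that are quadratic in $A$ in the Gauss and Ricci equations. The algebraic
identity behind Simons' formula is
\begin{equation}\label{simons}
\sum_k\Cc_{ki}(e_k,e_j)=\sum_l\langle H,A_{il}\rangle A_{lj}-\Q_{ij},
\end{equation}
where
$\Q^\alpha=\sum_\beta\big(\langle A^\alpha,A^\beta\rangle A^\beta
+[A^\beta,[A^\beta,A^\alpha]]\big)$.
Every totally symmetric normal-valued $3$-tensor $Z$ satisfies
\begin{equation}\label{trace}
|\operatorname{tr}Z|^2\leq\tfrac{n+2}3|Z|^2 .
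\end{equation}
For these facts see \cite{AB}. Following that paper, we denote by $\nabla_t$ the
time derivative that is compatible with the metrics of the tangent and normal
bundles.

\begin{lemma}\label{evolution}
Along the flow, $\partial_tg_{ij}=-2\langle H,A_{ij}\rangle$,
$\partial_td\mu=-|H|^2d\mu$, and
\begin{align}
\heat|H|^2&=-2|\nabla H|^2+2|A|_H^2|H|^2+O(K|H|^2),\label{evoH}\\
(\nabla_t-\Delta)A&=\Q+\sum_k\nabla_kW_k+O(K|A|),\label{evoA}
\end{align}
where $W$ is a smooth tensor with $|W|\leq CK$.
\end{lemma}

\begin{proof}
Only the form of \eqref{evoA} needs comment; see \cite[Lemma 2.1]{LXZ} and
\cite{AB} for the rest. The timelike Codazzi equation is
\[
\nabla_tA_{ij}=\nabla_i\nabla_jH+\sum_l\langle H,A_{il}\rangle A_{lj}+O(K|H|).
\]
Applying \eqref{codazzi}, \eqref{ricci} and \eqref{codazzi} again, we get
\[
\Delta A_{ij}=\nabla_i\nabla_jH+\sum_k\Cc_{ki}(e_k,e_j)
+\sum_k\nabla_kB_{kij}+\sum_l\nabla_iB_{ljl}+O(K|A|).
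\]
We do not expand the derivatives of $B$. Subtracting and using \eqref{simons}
gives \eqref{evoA}, with $W_k(e_i,e_j)$ the symmetrization in $i,j$ of
$-B_{kij}-\delta_{ki}\sum_lB_{ljl}$.
\end{proof}

We shall use two results on matrices.

\begin{lemma}[Lu {\cite[Lemma 2]{Lu}}]\label{Lu}
Let $X_0,X_1,\dots,X_l$ be mutually orthogonal real symmetric matrices with
$|X_0|=1$. Then
$\sum_{\beta\geq1}|[X_0,X_\beta]|^2\leq\sum_{\beta\geq1}|X_\beta|^2
+\max_{\beta\geq1}|X_\beta|^2$.
\end{lemma}

\begin{lemma}[Lewis \cite{Le}]\label{Lewis}
Let $f:\mathbb R^k\to\mathbb R$ be convex, of class $C^1$, and invariant under
permutations and sign changes of the variables. Let $\sigma(X)$ be the vector of
singular values of a rectangular matrix $X$ whose smaller size is $k$. Then
$X\mapsto f(\sigma(X))$ is convex and differentiable. If
$X=\sum_\alpha\sigma_\alpha T_\alpha\otimes\nu_\alpha$ is a singular value
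decomposition, the gradient at $X$ is
$\sum_\alpha\partial_\alpha f(\sigma)\,T_\alpha\otimes\nu_\alpha$.
\end{lemma}

\section{A pinching function}

For $n=2$ we may assume $\frac23\leq c<\frac7{10}$, and we put
$\kappa=\frac2{5(2c-1)}\in(1,\frac65]$. For $p,q\geq0$ define
\[
\varphi(p,q)=
\begin{cases}
\kappa\big[\frac52(p^2+q^2)-\frac14(p-q)_+^2+\frac1{28}(p-7q)_+^2\big],&n=2,\\[3pt]
\frac73(p^2+q^2)-\frac1{60}(5p-6q)_+^2+\frac1{12}(p-6q)_+^2,&n=3,\\[3pt]
(n-1)(p^2+q^2),&n\geq4.
\end{cases}
\]
This function is $C^1$. For $n=2,3$ it is a quadratic form on each of three
sectors:
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\varphi/\kappa\quad(n=2)}&\multicolumn{2}{c}{\varphi\quad(n=3)}\\[2pt]
\frac{16}7p^2+4q^2,&q\leq\frac p7&2p^2+\frac{71}{15}q^2,&q\leq\frac p6\\[3pt]
\frac94p^2+\frac12pq+\frac94q^2,&\frac p7\leq q\leq p
&\frac{23}{12}p^2+pq+\frac{26}{15}q^2,&\frac p6\leq q\leq\frac{5p}6\\[3pt]
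\frac52(p^2+q^2),&q\geq p&\frac73(p^2+q^2),&q\geq\frac{5p}6
\end{array}
\]
Put $\omega=\frac1{nc-1}$, so that $\varphi=\omega(p^2+q^2)$ for $q\geq p$. Let
$m=2\kappa$, $\frac{79}{60}$ or $n-1$ according as $n=2$, $n=3$ or $n\geq4$, and
let $m'=\max\{5,n-1\}$. In all cases
\begin{equation}\label{mbound}
m>\frac{n+2}{2(n-1)}\qquad\text{and}\qquad m>1.
\end{equation}

\begin{lemma}\label{planar}
On each sector, $\varphi_q/q$ and the eigenvalues of $D^2\varphi$ lie in
$[2m,2m']$. Moreover,
\begin{gather}
\max\{2,n-1\}(p^2+q^2)\leq\varphi\leq\omega(p^2+q^2),\label{size}\\
\varphi_q\,(\varphi-p^2-q^2)\geq2pq\,\varphi_p.\label{planarode}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion and \eqref{size} are read off from the formulas. The smallest
eigenvalue occurs on the middle sector, where the form has eigenvalue
$\kappa(\frac52-\frac12)$ for $n=2$ and $\frac73-\frac{61}{60}$ for $n=3$. For the
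lower bound in \eqref{size} on the middle sector when $n=3$, note that
$-\frac1{12}+s-\frac4{15}s^2$ is concave and is positive at $s=\frac16$ and
$s=\frac56$.

Since $\varphi_q\geq0$, it suffices to check \eqref{planarode} with $\kappa=1$.
For a form $\alpha p^2+\beta q^2$ it follows from
\[
(\alpha\beta-\beta-2\alpha)p^2+\beta(\beta-1)q^2\geq0 .
\]
The first coefficient is nonnegative on the first sectors and for $n\geq4$. On the
third sectors the condition is $3q^2\geq p^2$ for $n=2$ and $2q^2\geq p^2$ for
$n=3$, and both hold there. On the middle sector the difference of the two sides
of \eqref{planarode} is $\frac58(p+q)(p-3q)^2$ for $n=2$. For $n=3$ it is $p^3$
times
\[
\tfrac{11}{12}-\tfrac{157}{45}s+\tfrac{11}5s^2+\tfrac{572}{225}s^3
\geq\tfrac{11}{12}-\tfrac72s+\tfrac{11}5s^2+\tfrac52\big(s^2-\tfrac s4\big)
=\tfrac{11}{12}-\tfrac{33}8s+\tfrac{47}{10}s^2,
\]
where $s=q/p$. The last quadratic has discriminant
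$\frac{1089}{64}-\frac{517}{30}<0$.
\end{proof}

Regard $\Ao$ as a linear map from the normal space to the space of tracefree
symmetric matrices, with singular values $\sigma_1\geq\dots\geq\sigma_k\geq0$.
Define
\[
\Phi(\Ao)=\varphi(p,q),\qquad p=\sigma_1,\quad q=(S-\sigma_1^2)^{1/2}.
\]
This does not depend on the choice of frames.

\begin{lemma}\label{convex}
The function $\Phi$ is $C^{1,1}$, and for all $X,Y$
\[
\langle D\Phi(X)-D\Phi(Y),X-Y\rangle\geq2m|X-Y|^2,\qquad
|D\Phi(X)-D\Phi(Y)|\leq2m'|X-Y|.
\]
\end{lemma}

\begin{proof}
Let $\chi=\varphi-\omega(p^2+q^2)$. For $\sigma\in\mathbb R^k$ let
$\hat\sigma_\alpha$ be $\sigma$ with its $\alpha$-th entry deleted, and put
\[
f(\sigma)=\omega|\sigma|^2+\sum_\alpha\chi(|\sigma_\alpha|,|\hat\sigma_\alpha|).
\]
As $\chi=0$ for $q\geq p$, at most one summand is nonzero, and
$\Phi=f\circ\sigma$. On the first sector $\chi$ is a polynomial in $p^2$ and
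$q^2$. Hence $f$ is $C^1$, and it is smooth off finitely many quadric cones. Off
these cones the eigenvalues of $D^2f$ are among $\varphi_q/q$ and those of
$D^2\varphi$. By Lemma \ref{planar}, $f-m|\sigma|^2$ and $m'|\sigma|^2-f$ are
therefore convex. By Lemma \ref{Lewis}, $\Phi-m|\cdot|^2$ and $m'|\cdot|^2-\Phi$
are convex, and the assertions follow.
\end{proof}

Write $\Ao=\sum_\alpha\sigma_\alpha T_\alpha\otimes\nu_\alpha$ with orthonormal
tracefree $T_\alpha$. Complete the $\nu_\alpha$ to a normal frame, with
$\sigma_\alpha=0$ and $T_\alpha=0$ for the added indices. Lemma \ref{Lu} gives
\begin{equation}\label{Gamma}
\Gamma_\alpha:=\sigma_\alpha^2+\sum_\beta\sigma_\beta^2|[T_\alpha,T_\beta]|^2\leq
\begin{cases}S+q^2,&\alpha=1,\\ S+p^2,&\alpha\neq1.\end{cases}
\end{equation}

\begin{lemma}\label{reaction}
If $H\neq0$ and $\Phi(\Ao)\leq\Lambda$, then
$\langle D\Phi(\Ao),\Q\rangle\leq2|A|_H^2\Phi(\Ao)$.
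\end{lemma}

\begin{proof}
We may assume $\Ao\neq0$. Put $r_\alpha=\langle H,\nu_\alpha\rangle^2/|H|^2$ and
$w_\alpha=\sigma_\alpha\partial_\alpha f/(2\Phi)$, with $w_\alpha=0$ for the added
indices. These numbers are nonnegative and $\sum r_\alpha=\sum w_\alpha=1$. We
have
\[
\langle\Q^\alpha,T_\alpha\rangle=\sigma_\alpha(\Gamma_\alpha+\Lambda r_\alpha),
\qquad |A|_H^2=\Lambda+\sum_\alpha r_\alpha\sigma_\alpha^2 .
\]
By the formula for the gradient in Lemma \ref{Lewis},
\begin{equation}\label{reac1}
\frac{\langle D\Phi,\Q\rangle}{2\Phi}-|A|_H^2
=\sum_\alpha w_\alpha\Gamma_\alpha
+\sum_\alpha r_\alpha(\Lambda w_\alpha-\sigma_\alpha^2)-\Lambda .
\end{equation}
The function $\tilde f=f-|\sigma|^2$ is convex and invariant under permutations
and sign changes, so $\partial_1\tilde f\geq\partial_\alpha\tilde f\geq0$. Hence
$\Phi(w_1-w_\alpha)\geq\sigma_1^2-\sigma_\alpha^2\geq0$. Since $\Lambda\geq\Phi$,
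this gives $\Lambda w_\alpha-\sigma_\alpha^2\leq\Lambda w_1-p^2$ for all $\alpha$.
With \eqref{Gamma}, the right side of \eqref{reac1} is thus at most
\[
S+w_1q^2+(1-w_1)p^2+\Lambda w_1-p^2-\Lambda=2w_1q^2-(1-w_1)(\Lambda-S).
\]
Now $w_1=p\varphi_p/(2\varphi)$, $1-w_1=q\varphi_q/(2\varphi)$ and
$\Lambda\geq\varphi$. So the last expression is nonpositive by \eqref{planarode}.
\end{proof}

Our pinching quantities are
\[
P_\theta=\frac\theta n|H|^2-\Phi(\Ao).
\]
By \eqref{size},
\begin{equation}\label{compare}
P_1\geq\omega\big(c|H|^2-|A|^2\big),
\end{equation}
and $P_1\geq0$ implies $|A|\leq|H|$. Using \eqref{mbound}, fix $\bar\theta$ with
$1<\bar\theta<\frac{2(n-1)m}{n+2}$.

\begin{prop}\label{evoP}
There is $\epsilon=\epsilon(n,c)>0$ with the following property. Suppose that on
some time interval
\begin{equation}\label{standing}
P_1>0\qquad\text{and}\qquad|H|^2\geq K .
\end{equation}
Then for $0<\theta\leq\bar\theta$ we have, almost everywhere on that interval,
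\[
\heat P_\theta\geq\epsilon|\nabla A|^2+2|A|_H^2P_\theta-CK|H|^2+\operatorname{div}V,
\]
where $V$ is a Lipschitz vector field with $|V|\leq CK|H|$.
\end{prop}

\begin{proof}
The function $P_\theta$ is $C^{1,1}$ on space-time, so it may be integrated by
parts as usual. Its gradient with respect to $A$ is the Lipschitz tensor field
$P'=\frac{2\theta}ng\otimes H-D\Phi(\Ao)$. Set $V_k=\langle P',W_k\rangle$. By
\eqref{evoA},
\[
\heat P_\theta=\langle P',\Q\rangle-\sum_k\langle\nabla_kP',\nabla_kA+W_k\rangle
+\operatorname{div}V+O(K|A|^2).
\]
Since $\langle H,\operatorname{tr}\Q\rangle=|A|_H^2|H|^2$, Lemma \ref{reaction}
gives $\langle P',\Q\rangle\geq2|A|_H^2P_\theta$. Lemma \ref{convex}, applied in
frames parallel along geodesics, gives $|\nabla P'|\leq C|\nabla A|$ and
\[
-\sum_k\langle\nabla_kP',\nabla_kA\rangle
\geq2m|\nabla\Ao|^2-\frac{2\theta}n|\nabla H|^2
=2m|\nabla A|^2-\frac{2(m+\theta)}n|\nabla H|^2 .
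\]
By \eqref{codazzi}, $\nabla A$ differs from its symmetrization by $O(K)$. So
\eqref{trace} bounds the last expression from below by
\[
\frac2{3n}\big(2(n-1)m-(n+2)\bar\theta\big)|\nabla A|^2-CK|\nabla A|-CK^2 .
\]
The first coefficient is positive. The remaining terms are absorbed by Young's
inequality and $K^2\leq K|H|^2$.
\end{proof}

\begin{remark}\label{rem-BN}
For surfaces in $\mathbb R^4$, $pq$ is the absolute value of the normal curvature
$K^\perp$. On the middle sector, with $\kappa=1$, the inequality $P_1>0$ reads
$|A|^2+\frac29|K^\perp|<\frac{13}{18}|H|^2$. This is a condition of the type
introduced in \cite{BN}, where convergence is stated under
$|A|^2+2(1-\frac43k)|K^\perp|\leq k|H|^2$ with $k\leq\frac{29}{40}$. The endpoint
of that range would give the coefficient $\frac{89}{124}$ in $\mathbb R^4$. In the
arXiv version it rests on a numerical estimate of the reaction terms, which we
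could not reproduce. Indeed, if $n=2$, $H$ is parallel to $\nu_1$ and
$\Phi=\Lambda$, then the bounds for \eqref{reac1} are equalities, so
\eqref{planarode} is necessary for the reaction terms to have the right sign. The
endpoint corresponds to $\varphi=\frac{20}9(p^2+q^2+\frac1{15}pq)$, for which
\eqref{planarode} fails at $(2,1)$. No result of \cite{BN} is used here.
\end{remark}

\section{Estimates for the conjugate heat equation}

In this section we assume \eqref{standing} on $M\times[0,t_0]$, where $t_0>0$. Fix
$x_0\in M$ and put $\lambda=|H|^2(x_0,t_0)$ and $\tau=t_0-t$. Let $u_0$ be a smooth
positive function such that, at time $t_0$,
\begin{equation}\label{admissible}
\int_Mu_0\,d\mu=1,\qquad\int_M|H|^2u_0\,d\mu\leq2\lambda,\qquad
\int_M|H|u_0\,d\mu\geq\tfrac34\sqrt\lambda .
\end{equation}
These conditions hold for all probability densities sufficiently concentrated at
$x_0$. Let $u>0$ solve
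\[
\partial_\tau u=\Delta u-|H|^2u,\qquad u|_{\tau=0}=u_0 .
\]
From now on we omit $M$ and $d\mu$ from integrals. By Lemma \ref{evolution},
\begin{equation}\label{duality}
\frac d{dt}\int\phi\,u=\int u\,\heat\phi
\end{equation}
for every $C^{1,1}$ function $\phi$. In particular $\int u=1$ at all times. Put
$v=\log u$, and let $I(\tau)=\int|\nabla v|^2u$ be the Fisher information.

\begin{lemma}\label{kernel}
There are $\delta\in(0,1]$ and $C$, depending only on $n$ and $c$, such that with
$\tau_0=\min\{t_0,\delta/\lambda\}$ we have
\begin{equation}\label{k1}
\frac\lambda4\leq\int|H|^2u\leq C\lambda,\qquad I(\tau)\leq\frac C\tau
\qquad(0<\tau\leq\tau_0),
\end{equation}
and
\begin{equation}\label{k2}
\int_{\tau_0/2}^{\tau_0}\int\big(|H|^4+|\nabla v|^4\big)u\,d\tau\leq\frac C{\tau_0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D(\tau)=\int(|\nabla A|^2+|H|^4)u$. We first bound $I$ in terms of $D$. Since
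$\partial_\tau v=\Delta v+|\nabla v|^2-|H|^2$, Bochner's formula gives
\begin{align*}
(\partial_\tau+\Delta)|\nabla v|^2={}&2u^{-1}\operatorname{div}\big(u\nabla|\nabla v|^2\big)
-2|\nabla^2v|^2\\
&-2\big(\operatorname{Ric}+\langle H,A\rangle\big)(\nabla v,\nabla v)
-2\langle\nabla v,\nabla|H|^2\rangle .
\end{align*}
The Gauss equation and \eqref{standing} give
$|\operatorname{Ric}|+|\langle H,A\rangle|\leq C|H|^2$. By \eqref{duality},
\[
I'\leq-2\int|\nabla^2v|^2u+C\int\big(|H|^2|\nabla v|^2+|\nabla A|^2\big)u .
\]
Integration by parts yields
\[
\int|\nabla v|^4u=-\int\big(|\nabla v|^2\Delta v+2\nabla^2v(\nabla v,\nabla v)\big)u
\leq(\sqrt n+2)\int|\nabla^2v||\nabla v|^2u .
\]
Hence $\int|\nabla^2v|^2u\geq\epsilon_1\int|\nabla v|^4u$ with
$\epsilon_1=(\sqrt n+2)^{-2}$, and Young's inequality gives
\begin{equation}\label{fisher}
I'\leq-\epsilon_1\int|\nabla v|^4u+CD\leq-\epsilon_1I^2+CD .
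\end{equation}
Where $Y=I-C\int_0^\tau D$ is positive, it satisfies $Y'\leq-\epsilon_1Y^2$.
Therefore
\begin{equation}\label{fisher2}
I(\tau)\leq\frac1{\epsilon_1\tau}+C\int_0^\tau D .
\end{equation}

Next we bound $D$ in terms of $I$. The function $G=P_{\bar\theta}$ satisfies
$(\bar\theta-1)\Lambda\leq G\leq\bar\theta\Lambda$, so
$2|A|_H^2G\geq C^{-1}|H|^4$. For every $\eta>0$,
\[
K|H|^2+K|H||\nabla v|\leq\eta|H|^4+C_\eta\big(K^2+K^{4/3}|\nabla v|^{4/3}\big).
\]
Apply Proposition \ref{evoP} and \eqref{duality}, and integrate the divergence by
parts. We obtain
\[
\frac d{dt}\int Gu\geq C^{-1}D-CK^2-CK^{4/3}I^{2/3}.
\]
Let $\tau_1=\min\{t_0,1/\lambda\}$ and $J=\sup_{(0,\tau_1]}\tau I(\tau)$, which is
finite because $u$ is smooth and positive. Integrating and using $K\leq\lambda$
and \eqref{admissible}, we find
\begin{equation}\label{energy}
\int|H|^2u+\int_0^\tau D\leq C\lambda\big(1+J^{2/3}\big)\qquad(0<\tau\leq\tau_1).
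\end{equation}
With \eqref{fisher2} this gives $J\leq C(1+J^{2/3})$, so $J\leq C$. The upper
bounds in \eqref{k1} follow.

For the lower bound, \eqref{evoH} and Kato's inequality give
$\heat|H|\leq C|H|^3$. By H\"older's inequality and \eqref{energy},
\[
\int|H|u\geq\tfrac34\sqrt\lambda-C\tau^{1/4}\Big(\int_0^\tau D\Big)^{3/4}
\geq\sqrt\lambda\,\big(\tfrac34-C(\lambda\tau)^{1/4}\big).
\]
Choose $\delta$ so that the right side is at least $\frac12\sqrt\lambda$ when
$\lambda\tau\leq\delta$. Then $\int|H|^2u\geq\lambda/4$. Finally, \eqref{k2}
follows from \eqref{energy} and the first inequality in \eqref{fisher}, integrated
over $[\tau_0/2,\tau_0]$.
\end{proof}

The next inequality takes the place of the maximum principle. Its error term
involves no derivative of $\bar R$.

\begin{prop}\label{duhamel}
There is $C_1=C_1(n,c)$ such that for $0<\theta\leq\bar\theta$
\[
\int P_\theta u_0\geq\int P_\theta u\,\Big|_{\tau=\tau_0}
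+\int_0^{\tau_0}\!\!\int\big(\epsilon|\nabla A|^2+2|A|_H^2P_\theta\big)u\,d\tau-C_1K .
\]
\end{prop}

\begin{proof}
Integrate Proposition \ref{evoP} by means of \eqref{duality}. By \eqref{k1} and
the Cauchy--Schwarz inequality, the error is at most
\[
CK\int_0^{\tau_0}\!\!\int\big(|H|^2+|H||\nabla v|\big)u\,d\tau
\leq CK\int_0^{\tau_0}\Big(\lambda+\sqrt{\lambda/\tau}\Big)d\tau\leq C_1K.\qedhere
\]
\end{proof}

\section{A preserved curvature pinching condition}

We now fix the constant of Theorem \ref{main}:
\[
C_0=\max\{1,\ 8nC_1/\delta\}.
\]
By \eqref{compare}, the hypothesis \eqref{pinch} gives $P_1>C_0K$ at $t=0$. Since
$M$ is compact, there are $\theta_0\in(0,1)$ and $b>C_0K$ such that
$P_{\theta_0}\geq b$ at $t=0$.

\begin{theorem}\label{preserved}
We have $T\leq2/b$, and on $M\times[0,T)$
\[
P_{\theta_0}>\beta(t):=\Big(\frac2b-t\Big)^{-1}\geq\frac b2 .
\]
In particular \eqref{standing} holds on $M\times[0,T)$.
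\end{theorem}

\begin{proof}
Write $P=P_{\theta_0}$. Suppose that $P(x_0,t_0)=\beta(t_0)$ at a first time
$t_0\in(0,\min\{T,2/b\})$. On $[0,t_0]$ we have $P\geq\beta$, and hence
$|H|^2\geq n\beta\geq b\geq K$. Thus \eqref{standing} holds and Section 4 applies.
Since $\beta'=\beta^2$,
\[
2|A|_H^2P\geq\frac2n|H|^2\beta\geq\beta'+\frac b{2n}|H|^2 .
\]
Proposition \ref{duhamel} and the lower bound in \eqref{k1} give
\[
\int Pu_0-\beta(t_0)\geq\int(P-\beta)u\,\Big|_{\tau=\tau_0}
+\frac{b\lambda\tau_0}{8n}-C_1K .
\]
The first two terms on the right are nonnegative. If $\tau_0=t_0$, the first is at
least $b/2$. Otherwise $\lambda\tau_0=\delta$. In both cases the right side is at
least $\frac{\delta b}{8n}-C_1K$, which is positive and independent of $u_0$. The
left side tends to zero as $u_0$ concentrates at $x_0$, a contradiction. Since
$\beta(t)\to\infty$ as $t\to2/b$, it also follows that $T\leq2/b$.
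\end{proof}

\section{A pinching estimate for the tracefree second fundamental form}

We keep the assumptions of Section 5 and prove the following estimate.

\begin{theorem}\label{umbilic}
For every $\eta>0$ there is a constant $C_\eta$, depending on the flow, such that
$|\Ao|^2\leq\eta|H|^2+C_\eta$ on $M\times[0,T)$.
\end{theorem}

We need to know where the commutator $\Cc$ in \eqref{ricci} vanishes.

\begin{lemma}\label{semiparallel}
If $P_1>0$ and $\Cc=0$ at a point, then $\Ao=0$ there.
\end{lemma}

\begin{proof}
By \eqref{size} we have $\Lambda>2S$ and $|A|^2<\frac1{n-1}|H|^2$. The sectional
curvatures of $R_0$ are at least $\frac12\big(\frac{|H|^2}{n-1}-|A|^2\big)$; see
\cite{XG} or \cite[Lemma 6.1]{LXZ}. So they are positive.

The trace of $\Cc_{kl}=0$ gives $R_0^\perp(e_k,e_l)H=0$. Pairing $\Cc_{kl}=0$ with
$H$ then shows that $R_0(e_k,e_l)$ commutes with $\langle A,H\rangle$. Evaluating
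this in an eigenbasis and using the positivity of the sectional curvatures, we get
$\langle A,H\rangle=\Lambda g$. Thus $\Ao$ is orthogonal to $H$. Pair
\eqref{simons} with $A$ and use $\Gamma_\alpha\leq2S$ from \eqref{Gamma}:
\[
0=\Lambda|A|^2-\langle\Q,A\rangle
=\Lambda S-\sum_\alpha\sigma_\alpha^2\Gamma_\alpha\geq S(\Lambda-2S).
\]
Hence $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{umbilic}]
Let $\theta_*$ be the infimum of those $\theta>0$ for which $P_\theta$ is bounded
below on $M\times[0,T)$. Then $\theta_*\leq\theta_0<1$. By \eqref{size} it
suffices to show that $\theta_*=0$. Suppose that $\theta_*>0$.

Consider the compact set of tensors $A$ with $|H|=1$ and $P_{\theta_0}\geq0$. By
Lemma \ref{semiparallel}, $\Cc$ and $(P_{\theta_*})_+$ have no common zero on it.
By homogeneity and Theorem \ref{preserved}, there is $c_*>0$ such that along the
flow
\begin{equation}\label{coercive}
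|H|^{-2}|\Cc|^2+|H|^2(P_\theta)_+\geq c_*|H|^4\qquad\text{for all }\theta\geq\theta_*.
\end{equation}

Let $\theta\in(\theta_*,1)$, and choose $B_\theta\geq0$ with
$P_\theta\geq-B_\theta$. Take a point $(x_0,t_0)$ with $\lambda t_0\geq\delta$, so
that $\tau_0=\delta/\lambda$ in Section 4. Put
\[
E=\int_0^{\tau_0}\!\!\int\big(|\nabla A|^2+|H|^2(P_\theta)_+\big)u\,d\tau .
\]
Since $2|A|_H^2P_\theta\geq\frac2n|H|^2(P_\theta)_+-2B_\theta|H|^2$, Proposition
\ref{duhamel} and \eqref{k1} give
\begin{equation}\label{gain}
\int P_\theta u_0\geq C^{-1}E-C(B_\theta+K).
\end{equation}

To bound $E$ from below we test the commutator identity against the commutator
itself, as in \cite{BH}. The tensor $|H|^{-2}\Cc$ has norm at most $C|H|$, and its
derivative has norm at most $C|\nabla A|$. Pairing \eqref{ricci} with
$u|H|^{-2}\Cc$ and integrating by parts, we obtain
\[
\int|H|^{-2}|\Cc|^2u\leq C\int\big(|\nabla A|^2+|H||\nabla v||\nabla A|+K|H|^2\big)u .
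\]
Integrate this over $\tau\in[\tau_0/2,\tau_0]$. By \eqref{k2}, the middle term
contributes at most $C\sqrt{E\lambda}$. By \eqref{k1}, the last term contributes at
most $CK$, and $\int|H|^4u\geq\lambda^2/16$. So \eqref{coercive} gives
\[
\frac{c_*\delta}{32}\lambda\leq C\big(E+\sqrt{E\lambda}+K\big),
\]
and hence $\lambda\leq C_*(E+K)$ with $C_*$ depending only on $n$, $c$ and $c_*$.
Insert this in \eqref{gain} and let $u_0$ concentrate at $x_0$. We get
\[
P_\theta\geq\gamma|H|^2-C(B_\theta+K)\qquad\text{wherever }t|H|^2\geq\delta,
\]
where $\gamma>0$ is independent of $\theta$. At the remaining points $|H|$ is
bounded, because there either $t\leq T/2$ or $|H|^2\leq2\delta/T$. Thus
$P_{\theta-n\gamma}$ is bounded below. For $\theta<\theta_*+n\gamma$ this
contradicts the definition of $\theta_*$.
\end{proof}

\section{Contraction to a round point}

We first check that the derivatives of $\bar R$, although not controlled by our
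hypotheses, are bounded along the flow.

\begin{lemma}\label{compact}
The set $F(M\times[0,T))$ has compact closure in $N$.
\end{lemma}

\begin{proof}
Let $z=F(x,t_1)$ and $r(t)=\operatorname{dist}(z,F(M,t))$ for $t\leq t_1$. Then $r$
is Lipschitz and $r(t_1)=0$. For a smooth function $\phi$ on $N$ we have
$\heat(\phi\circ F)=-\sum_i\bar\nabla^2\phi(e_i,e_i)$. Apply this at a point
closest to $z$, with $\phi$ a smooth upper support function for the distance from
$z$. The Hessian comparison theorem gives $r'\geq-n(r^{-1}+\sqrt K)$ at almost
every time with $r>0$. Hence $r(0)\leq1+n(1+\sqrt K)T$. The lemma follows because
$T<\infty$ and $N$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compact}, a neighborhood of the image of the flow embeds
isometrically in a closed manifold $N'$ of the same dimension: double a larger
compact domain and extend the metric. We regard the flow as a flow in $N'$. In
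this proof the constants may depend on $N'$.

Since $T<\infty$, the second fundamental form is unbounded, and so is $|H|$.
Choose points $(x_j,t_j)$ with $t_j\to T$ and
\[
\rho_j:=|H|(x_j,t_j)=\max_{M\times[0,t_j]}|H|\to\infty .
\]
The standard interior derivative estimates (see the proof of
\cite[Lemma 4.5]{LXZ}), applied to the flow rescaled by $\rho_j$, give
$|\nabla^2A|\leq C\rho_j^3$ at time $t_j$. At that time
$\sup|\Ao|=o(\rho_j)$ by Theorem \ref{umbilic}. Interpolation along geodesics
gives $\sup|\nabla\Ao|=o(\rho_j^2)$. By \eqref{codazzi},
$|\nabla H|\leq C|\nabla\Ao|+CK$, so $\sup|\nabla H|=o(\rho_j^2)$.

Hence, on the intrinsic ball of radius $2\pi n/\rho_j$ about $x_j$, we have
$|H|=(1+o(1))\rho_j$ and all sectional curvatures are $(n^{-2}+o(1))\rho_j^2$. By
the Bonnet--Myers argument this ball is all of $M$ for large $j$. Thus at time
$t_j$
\[
\min_M|H|\to\infty,\qquad\max_M\frac{|A|^2}{|H|^2}\to\frac1n .
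\]
For large $j$ the immersion $F(\cdot,t_j)$ therefore satisfies the hypothesis of
Theorem A in $N'$. By uniqueness of the flow, $F$ contracts to a round point at
time $T$.
\end{proof}

\begin{remark}
The hypothesis \eqref{pinch} was used only through $P_1>C_0K$. For $n=3$ we have
$\varphi\leq2p^2+5q^2$ and $q^2\leq|A|^2-|A|_H^2$. So the conclusion also holds
under
\[
|A|^2+\tfrac32\big(|A|^2-|A|_H^2\big)<\tfrac12|H|^2-C_0K .
\]
Here the coefficient $\frac12$ is optimal, and the extra term vanishes for
hypersurfaces.
\end{remark}

\section{Obstructions in low dimensions}

The Whitney sphere is the immersion
\[
X:\mathbb S^2\to\mathbb R^2\times\mathbb R^2=\mathbb C^2,\qquad
X(x',x_3)=\frac{(x',\,x_3x')}{1+x_3^2}.
\]
It is well known that $|A|^2=\frac34|H|^2$ on it. Smoczyk \cite{Sm} observed that
the flow does not preserve this identity, and the flow itself was studied in
\cite{SS}. The mean curvature of $X$ vanishes at the poles, so $X$ satisfies no
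strict pinching condition. We correct this by a perturbation that keeps the double
point.

\begin{proof}[Proof of Theorem \ref{example}]
For $x'=\sin s\,\xi$ and $x_3=\cos s$ with $\xi\in\mathbb S^1$, we have
$X=\zeta(s)\xi$, where $\zeta$ traces a loop of the lemniscate
$|\zeta|^2=\cos(2\arg\zeta)$. Up to a common sign, its curvature is $3|\zeta|$ and
the derivative of $\arg\zeta$ in arc length is $|\zeta|$. In the associated frame,
and up to this sign,
\[
A_{11}=3|\zeta|Je_1,\qquad A_{22}=|\zeta|Je_1,\qquad A_{12}=|\zeta|Je_2,
\]
where $J$ is the complex structure. Thus $|A_X|^2=\frac34|H_X|^2$, and $H_X$
vanishes only at the poles.

Let $\phi=x_3^2$ and $F_\varepsilon=(X,\varepsilon\phi):\mathbb S^2\to\mathbb R^5$.
Using the metric $g$ induced by $X$, put
\[
\hat A=(A_X,\varepsilon\nabla^2\phi),\qquad\hat H=(H_X,\varepsilon\Delta\phi).
\]
At each pole $\nabla^2\phi$ is a nonzero multiple of $g$. Hence
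$|\nabla^2\phi|^2<\frac34(\Delta\phi)^2$ on a fixed neighborhood $U$ of the poles,
and there $|\hat A|^2<\frac34|\hat H|^2$ for all $\varepsilon>0$. Outside $U$,
$|H_X|$ has a positive lower bound. So for any $c'\in(\frac34,c)$ we have
$|\hat A|^2<c'|\hat H|^2$ on all of $\mathbb S^2$ when $\varepsilon$ is small.

The second fundamental form $A_\varepsilon$ of $F_\varepsilon$ is the normal
projection of $\hat A$. The tensor $\hat A$ is orthogonal to the tangent plane of
$(X,0)$. That plane and $g$ differ from the tangent plane and the metric of
$F_\varepsilon$ by $O(\varepsilon)$. Therefore
$A_\varepsilon=\hat A+O(\varepsilon|\hat A|)$ and
$H_\varepsilon=\hat H+O(\varepsilon|\hat A|)$, which gives
$|A_\varepsilon|^2<c|H_\varepsilon|^2$ for small $\varepsilon$.

The immersion $F_\varepsilon$ is equivariant under the rotations $R$ of $x'$, which
act on $\mathbb R^2\times\mathbb R^2\times\mathbb R$ as $(R,R,1)$. It is also
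equivariant under $x_3\mapsto-x_3$, which acts as $(1,-1,1)$. By uniqueness the
flow keeps these symmetries. The rotations force both poles to be mapped into
$\{0\}\times\{0\}\times\mathbb R$. The reflection exchanges the poles and fixes
this line pointwise. So the two poles have the same image at all times. A flow of
$\mathbb S^2$ that contracts to a round point consists of embeddings near the
final time. Hence this flow does not contract to a round point.
\end{proof}

\begin{remark}\label{rem-ode}
For $n=3$, consider the tensors with components
$A^1=\operatorname{diag}(1+y,1,1-y)$ and
$A^2=z(e_1\otimes e_3+e_3\otimes e_1)$. Up to scaling and a change of time, the
equation $\dot A=\Q$ preserves this family and reduces to
\[
\dot y=4yz^2,\qquad\dot z=2z\big(y^2+z^2-\tfrac32\big).
\]
The quantity $(\frac32+y^2-z^2)/y$ is a first integral. The point $y=\frac23$,
$z^2=\frac3{10}$ satisfies $|A|^2<\frac12|H|^2$. Its orbit is
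$z^2=y^2-\frac{37}{15}y+\frac32$, which reaches $z=0$ only at a value $y>1$. So
every closed cone that contains $\{|A|^2<\frac12|H|^2\}$ and is invariant under
$\dot A=\Q$ contains the second fundamental form of a nonconvex hypersurface. In
particular, no choice of $\Phi\geq2S$ in Section 3 gives $c_3=\frac12$. Whether
Corollary \ref{euclid} holds with $c_3=\frac12$ and $c_2=\frac34$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews: \textit{Contraction of convex hypersurfaces in Riemannian
spaces}, J. Differential Geom. \textbf{39}(1994), 407--431.

\bibitem{AB} B. Andrews and C. Baker: \textit{Mean curvature flow of pinched
submanifolds to spheres}, J. Differential Geom. \textbf{85}(2010), 357--395.

\bibitem{BN} C. Baker and H. T. Nguyen: \textit{Codimension two surfaces pinched by
normal curvature evolving by mean curvature flow}, Ann. Inst. H. Poincar\'e Anal.
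Non Lin\'eaire \textbf{34}(2017), 1599--1610; arXiv:1605.06200.

\bibitem{Bam} R. Bamler: \textit{Entropy and heat kernel bounds on a Ricci flow
background}, arXiv:2008.07093.

\bibitem{BH} S. Brendle and G. Huisken: \textit{A fully nonlinear flow for
two-convex hypersurfaces in Riemannian manifolds}, Invent. Math.
\textbf{210}(2017), 559--613.

\bibitem{Chow} T.-K. A. Chow: \textit{Tensorial pinching by deforming curvature
cones in higher codimension mean curvature flow}, arXiv:2610.25610.

\bibitem{HN} H.-J. Hein and A. Naber: \textit{New logarithmic Sobolev inequalities
and an $\varepsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl.
Math. \textbf{67}(2014), 1543--1561.

\bibitem{H1} G. Huisken: \textit{Flow by mean curvature of convex surfaces into
spheres}, J. Differential Geom. \textbf{20}(1984), 237--266.

\bibitem{H2} G. Huisken: \textit{Contracting convex hypersurfaces in Riemannian
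manifolds by their mean curvature}, Invent. Math. \textbf{84}(1986), 463--480.

\bibitem{LX} L. Lei and H. W. Xu: \textit{New developments in mean curvature flow
of arbitrary codimension inspired by Yau rigidity theory}, arXiv:2004.13607.

\bibitem{Le} A. S. Lewis: \textit{The convex analysis of unitarily invariant matrix
functions}, J. Convex Anal. \textbf{2}(1995), 173--183.

\bibitem{LXZ} K. F. Liu, H. W. Xu and E. T. Zhao: \textit{Mean curvature flow of
higher codimension in Riemannian manifolds}, arXiv:1204.0107.

\bibitem{Lu} Z. Lu: \textit{Normal scalar curvature conjecture and its
applications}, J. Funct. Anal. \textbf{261}(2011), 1284--1308.

\bibitem{NV1} H. T. Nguyen and A. A. Vogiatzi: \textit{Singularity models for high
codimension mean curvature flow in Riemannian manifolds}, arXiv:2303.00414.

\bibitem{NV2} H. T. Nguyen and A. A. Vogiatzi: \textit{Quadratic convexity for
closed and free boundary high codimension mean curvature flow}, arXiv:2611.24246.

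\bibitem{P} G. Perelman: \textit{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\bibitem{SS} A. Savas-Halilaj and K. Smoczyk: \textit{Lagrangian mean curvature
flow of Whitney spheres}, Geom. Topol. \textbf{23}(2019), 1057--1084.

\bibitem{Sm} K. Smoczyk: \textit{Mean curvature flow in higher codimension:
introduction and survey}, arXiv:1104.3222.

\bibitem{XG} H. W. Xu and J. R. Gu: \textit{An optimal differentiable sphere
theorem for complete manifolds}, Math. Res. Lett. \textbf{17}(2010), 1111--1124.

\end{thebibliography}
\end{document}
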